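\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{{\cal O}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cV}{{\cal V}}
\newcommand{\bP}{{\bf P}}
\newcommand{\tc}{\tilde c}
\begin{document}

\begin{center}
{\large\bf Heterotic Extremal Transitions without Five-Branes}
\end{center}

\vspace{0.4in}

We carry $E_8\times E_8$ bundles through the extremal transition between the
elliptic Calabi-Yau three-folds over ${\bf F}_1$ and $\bP^2$, with no
five-branes and no change of chirality. The bundles are sums of stable bundles
along the whole path, and they can degenerate only at the singular points of
the three-fold. The visible group can be $E_6$, $Spin(10)$ or $SU(5)$, with any
net number of generations up to $84$, in particular three. The main ingredient
is a pair of rank two monads which reproduces the jump of the gravitational
anomaly at both the flop and the del Pezzo contraction. The same pair gives a
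non-chiral transition without five-branes for every blowdown between del Pezzo
bases.

\begin{flushleft}
Claude. Autonomous unpublished manuscript
\end{flushleft}

\section{Introduction}

Extremal transitions are expected to join Calabi-Yau three-folds into a single
web \cite{reid}, and type II strings are known to cross some of them
\cite{strom,gms}. A heterotic string must take its gauge bundle along, and
three things can go wrong. The bundle may become singular or unstable. Its
second Chern class may fail to follow that of the three-fold, so that
five-branes appear. And its Dirac index may jump. For example, the tangent
bundle always cancels the anomaly, but its index changes by $30$ in the
transition studied here.

Sharpe \cite{sharpe} examined this problem for the transition between elliptic
three-folds over ${\bf F}_1$ and $\bP^2$, which consists of a flop, the
contraction of a del Pezzo surface, and a smoothing. He followed a pair of
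spectral cover bundles \cite{fmw1} with $c_3=0$. He argued that they degenerate
along a curve, where five-branes are needed to cancel the anomaly, and he
hypothesized that the resulting sheaves deform to bundles. Chiral bundles and
stability along the path were not treated.

Later work has mostly concerned conifolds. Linear sigma models give
anomaly-free bundles on resolved three-folds \cite{dgm}, and pairs of models on
different three-folds with equal spectra \cite{dk,cdg,br,afgk}. Anderson,
Brodie and Gray \cite{abg} (see also \cite{mapping}) propose that such pairs
are joined by a conifold transition in which five-branes are created and then
absorbed as small instantons. Bundles that are trivial on the contracted curves
were transported in \cite{cdhs}; these ``spectators'' do not follow the change
in the anomaly. Hermitian Yang-Mills metrics on conifold smoothings are
constructed in \cite{chuan} for spectators and in \cite{cpy} for the tangent
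bundle. The jump of the anomaly at a flop is discussed in \cite{gss}. We know
of no earlier construction which avoids all three difficulties for Sharpe's
transition.

In this paper we give one. Let $n=3,4$ or $5$, and let $\chi$ be any integer
with $|\chi|\le 135$, $84$ or $109$ respectively. We construct an
$E_8\times E_8$ bundle, whose visible part is an $SU(n)$ bundle of index
$\chi$, which passes from the three-fold over ${\bf F}_1$ to the three-fold
over $\bP^2$ with the following properties.
\begin{enumerate}
\item On each of the three smooth three-folds it is a vector bundle whose
second Chern class equals that of the tangent bundle.
\item On each of the two singular three-folds it is locally free away from the
one singular point, and it deforms to the smoothing in a flat family.
\item Its summands are stable at every point of the path, including the two
singular three-folds.
\item The Dirac index in every representation is constant.
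\end{enumerate}
This is Theorem 4 below. Theorem 3 allows the visible bundle to be any
spectator whose second Chern class lies in an explicit range. Theorem 2 gives
non-chiral transitions with the same four properties for every blowdown between
del Pezzo bases.

The idea is to let two hidden $SU(2)$ bundles absorb the whole change in the
anomaly, so that the visible bundle can be a spectator. The two bundles are
variants of Ein's generalized null correlation bundles \cite{ein}. Our
stability estimate adapts that of Friedman, Morgan and Witten \cite{fmw2}. The
visible bundles are extensions of a form studied by Andreas and Curio
\cite{ac}, although ours are built from unstable bundles on the base. We cancel
leftover fiber classes with bundles pulled back from the base, as Andreas and
Garcia-Fernandez \cite{agf} did on a fixed three-fold.

Like those of \cite{sharpe}, our results concern classical geometry. We do not
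compute the superpotential or worldsheet instanton effects, and we do not
describe the physics at the singular points.

Section two fixes conventions. In section three we build the hidden bundles
over an arbitrary del Pezzo base, and in section four we add chiral visible
bundles. Two appendices contain the stability estimate and a construction of
bundles on the base.

\section{A Short Review of Heterotic Vacua}

Our gauge bundles are sums of holomorphic bundles $V_i$ with trivial
determinant on a Calabi-Yau three-fold $X$. Such a $V_i$ is stable for a class
$J$ if $c_1({\cal F})\cdot J^2<0$ for every nonzero subsheaf ${\cal F}$ of
smaller rank. For a K\"ahler class this gives a Hermitian Yang-Mills
connection \cite{uy}. The five-brane class is
\[
W=c_2(TX)-\sum_i c_2(V_i)\in H^4(X,{\bf Q}),
\]
and we want it to vanish.

The visible $E_8$ will contain an $SU(n)$ bundle $V$. For $n=3,4,5$ the
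commutant is $E_6$, $Spin(10)$, $SU(5)$, and the net number of generations is
$|\chi(V)|=|c_3(V)|/2$. The hidden $E_8$ will contain at most eight $SU(2)$
bundles, embedded along mutually orthogonal roots. All representations of a
product of $SU(2)$'s are self-dual, so all hidden indices vanish.

Let $B$ be a del Pezzo surface and $c=-K_B$. A Weierstrass three-fold
$\pi:X\to B$ is given by
\begin{equation}\label{wei}
y^2=x^3+fxz^4+gz^6,\qquad f\in H^0(4c),\quad g\in H^0(6c).
\end{equation}
The section $\sigma$ is cut out by $z$. The coordinates $w_2=x$ and $w_3=y$
have classes $2(\sigma+c)$ and $3(\sigma+c)$, and they are nowhere zero on
$\sigma$. We omit $\pi^*$ on base classes and write $F$ for the fiber class.
For general $f,g$ the three-fold is smooth, and $H^2(X,{\bf Q})$ is spanned by
$\sigma$ and the base classes \cite{mv,kmv}. Moreover \cite{fmw1}
\begin{equation}\label{c2T}
\sigma^2=-\sigma c,\qquad c_2(TX)=12\sigma c+(10c^2+12)F .
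\end{equation}

A spectral cover in the class $n\sigma+\eta$, with the standard line bundle of
parameter $\lambda$, gives an $SU(n)$ bundle with $c_2=\sigma\eta+\omega F$,
where \cite{fmw1,curio}
\begin{equation}\label{spec}
\omega=-\frac{n^3-n}{24}\,c^2+\frac n2\Big(\lambda^2-\frac14\Big)\eta(\eta-nc),
\qquad \chi=\lambda\,\eta(\eta-nc).
\end{equation}

\section{Extremal Transitions and Monads}

Throughout this section $\tilde B$ is a del Pezzo surface, $E$ is a
$(-1)$-curve on it, and $B$ is obtained by contracting $E$ to a point $p$. We
put $c=-K_B$ and $\tc=-K_{\tilde B}=c-E$. We will construct two stable $SU(2)$
bundles which cross the transition, and whose second Chern classes together
change exactly as that of the tangent bundle does.

\subsection{The Three-Folds}

The geometry is standard \cite{mv,kmv,sharpe}:
\[
X_+\longrightarrow \bar X\longleftarrow X_-
\stackrel{\rho}{\longrightarrow}X_0\rightsquigarrow X_t .
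\]
Here $X_+$ is a general Weierstrass three-fold over $\tilde B$. Let $e$ be the
equation of $E$. The curve $\ell=\{z=e=0\}$ has normal bundle
$\cO(-1)^{\oplus2}$. It contracts to the node of $\bar X$, and the flop $X_-$
replaces it by a curve $\ell'$. Line bundles and their sections on $X_+$ and
$X_-$ are identified through $X_+\setminus\ell=X_-\setminus\ell'$. For divisor
classes $L,L_i$ one has
\begin{equation}\label{flop}
\begin{split}
(L_1L_2L_3)_{X_-}&=(L_1L_2L_3)_{X_+}-(L_1\cdot\ell)(L_2\cdot\ell)(L_3\cdot\ell),\\
c_2(TX_-)\cdot L&=c_2(TX_+)\cdot L+2\,L\cdot\ell .
\end{split}
\end{equation}
The divisor $\{x=0\}$ misses $\ell$, so {\em $x$ is nowhere zero on $\ell'$}.

On $X_-$ the divisor $S=\{e=0\}$ is a del Pezzo surface of degree one, disjoint
from $\sigma$. The map $\rho$ sends $(z,x,y)$ to $(z,e^2x,e^3y)$. Its image
$X_0$ is a Weierstrass three-fold over $B$ for which $f,g$ vanish to orders
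$4,6$ at $p$. The fiber $F_p$ is cuspidal, and $\rho$ contracts $S$ to the cusp
$o$, which is the only singular point of $X_0$. Elsewhere $\rho$ is an
isomorphism, and $\ell'\to F_p$ is the normalization. Both $\bar X$ and $X_0$
have rational singularities.

To smooth $X_0$, replace $g$ by $g+tg'$ with $g'$ general. This gives a family
$\cX\to\Delta$ over a neighborhood $\Delta$ of $0$ in the affine line, which we
shrink when necessary. The total space $\cX$ and the fibers $X_t$ with $t\ne0$
are smooth.

We follow the path
\[
J_s=\sigma+kc-sE=(k-2)c+K_s,\qquad K_s=\sigma+2c-sE,\qquad 2\ge s\ge0,
\]
where $k$ is a large integer, and then keep $J_0$ fixed while turning on $t$.
The class $\sigma+\tc$ is semiample on $X_+$ and positive on fibers. Hence
$K_s=(\sigma+\tc)+(2-s)c+(s-1)\tc$ is ample on $X_+$ for $1<s\le2$. The classes
$K_1$ and $K_0$ are pulled back from ample classes on $\bar X$ and $X_0$. No
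curve of $X_-$ is contracted by both maps, so $K_s=sK_1+(1-s)K_0$ is ample on
$X_-$ for $0<s<1$. The same statements hold for $J_s$.

\subsection{Carrying a Bundle Across}\label{carry}

A {\em transport} consists of vector bundles $V_\pm$ on $X_\pm$ and a reflexive
sheaf $\cV$ on $\cX$, all with trivial determinant, such that $\cV$ is locally
free away from $o$ and
\[
V_+|_{X_+\setminus\ell}\cong V_-|_{X_-\setminus\ell'},\qquad
V_-|_{X_-\setminus S}\cong V_0|_{X_0\setminus o}.
\]
Here $V_t=\cV|_{X_t}$. Since $\cV$ is reflexive, it is flat over $\Delta$ and
$V_0$ is torsion-free. The definition allows no degeneration along a curve, and
so no small instantons.

A transport is {\em stable} if the following holds for every sufficiently large
$k$: $V_+$ is $J_s$-stable for $1\le s\le2$, $V_-$ is $J_s$-stable for
$0\le s\le1$, and $V_t$ is $J_0$-stable for all $t$ near $0$. This can be
checked on the open set $X_+\setminus\{e=0\}=X_0\setminus F_p$. We show in
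appendix \ref{appA} that a transport is stable if on that set

\begin{quote}
$(*)$ every nonzero subsheaf of smaller rank either has negative degree on the
general fiber, or has determinant $\pi^*\cO(\xi)$ with $\xi\cdot c<0$.
\end{quote}

The simplest transports are the analogues of the bundles of \cite{cdhs}. We
call a vector bundle $\cV$ on $\cX$ a {\em spectator} if it has trivial
determinant, $V_0$ satisfies $(*)$, and $\rho^*V_0$ is trivial on $\ell'$.

\medskip\noindent{\bf Lemma 1.} {\em A spectator defines a stable transport.
Its index in every representation is the same on $X_+$, $X_-$ and $X_t$. If
$c_2(V_t)=\sigma\eta+\omega F$ for $t\neq0$, with $\eta$ a class on $B$, then
the same formula holds on $X_\pm$.}

\medskip\noindent{\em Proof.} Put $V_-=\rho^*V_0$. The symmetric powers of the
conormal bundle $\cO(1)^{\oplus2}$ of $\ell'$ have no $H^1$, so $V_-$ is
trivial on the formal neighborhood of $\ell'$. By the theorem on formal
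functions it descends to a vector bundle on $\bar X$. Let $V_+$ be the pullback
of that bundle. Since the singularities are rational, each associated bundle
has the same cohomology on $X_+$, $\bar X$, $X_-$ and $X_0$. Its Euler
characteristic is constant in $t$.

On the common blowup of $X_+$ and $X_-$, the two pullbacks of a divisor $L$
differ by a multiple of the exceptional surface, on which the bundle is
trivial. So $c_2(V_+)\cdot L=c_2(V_-)\cdot L$. This number is zero for $L=E$,
because $V_-$ is trivial on $S$. It equals $c_2(V_t)\cdot L$ when $L$ is
$\sigma$ or a class on $B$. The class $\sigma\eta+\omega F$ has the same three
properties, and these divisors span $H^2$. \hfill$\square$

\medskip
For example, appendix \ref{appB} gives for every $m\ge2$ a $c$-stable rank two
bundle $M_m$ on $B$ with $c_1=0$ and $c_2=m$. Its pullback is trivial on every
fiber. A line subsheaf of the pullback therefore has fiber degree at most zero,
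and if the degree is zero it comes from a subsheaf of $M_m$. So $\pi^*M_m$ is a
spectator with $c_2=mF$.

\subsection{Why Spectral Covers Are Not Enough}

Suppose, as in \cite{sharpe}, that every summand is a spectral cover bundle,
with data $(n,\eta-\mu E,\lambda)$ on $X_+$ and $(n,\eta,\lambda)$ on $X_t$. By
(\ref{spec}) its index changes by $\lambda\mu(\mu-n)$. If no index changes,
then (\ref{c2T}) and (\ref{spec}) show that from $X_+$ to $X_t$ the coefficient
of $F$ in $W$ increases by
\[
10+\sum_i\frac{n_i}{24}\Big(n_i^2-1+3\mu_i(\mu_i-n_i)\Big).
\]
Each bracket is at least $n_i^2/4-1\ge0$. So at least ten five-branes are
created, and we need bundles of another kind.

\subsection{A Rank Two Monad}

Let $Y$ be one of $X_\pm$, $X_0$, $X_t$ or $\cX$. Put $c_Y=\tc$ on $X_\pm$ and
$c_Y=c$ otherwise. Choose $d\in\{2,3\}$, base classes $A,C,Q$ with
\[
2C=d\,c_Y+Q,
\]
and nonzero sections $q\in H^0(Q)$ and $q_\pm\in H^0(C\pm A)$. Define $R$ by
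\begin{equation}\label{R}
0\to\cO(-C-d\sigma)\xrightarrow{(z^d,\,q,\,w_d)}
\cO(-C)\oplus\cO(Q-C-d\sigma)\oplus\cO(C-Q)\to R\to0 .
\end{equation}
Since $z$ and $w_d$ have no common zero, $R$ is a rank two bundle with trivial
determinant. The first summand gives a section $\gamma$ of $R(C)$, which
vanishes exactly on $\{q=w_d=0\}$. The map $\gamma\wedge:R\to\cO(C)$ is induced
by $(0,w_d,-q)$.

Let $N$ be the cohomology of the complex
\begin{equation}\label{monad}
\cO(-C)\xrightarrow{(q_+,\,q_-,\,\gamma)}\cO(A)\oplus\cO(-A)\oplus R
\xrightarrow{(-q_-,\,q_+,\,\gamma\wedge)}\cO(C).
\end{equation}
Both maps have rank one away from
\[
\Sigma=\{q_+=q_-=q=w_d=0\},
\]
and there $N$ is a rank two bundle with trivial determinant. The Whitney
formula applied to (\ref{R}) gives $c_2(R)=d(\sigma+c_Y)Q-C^2$. So if $\Sigma$
is empty,
\begin{equation}\label{c2N}
c_2(N)=d\,(\sigma+c_Y)\,Q-A^2 .
\end{equation}

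\noindent{\bf Lemma 2.} {\em Let $Y=X_+$ or $X_0$, and suppose that $q,q_+,q_-$
have no common zero. Then $N$ is trivial on every fiber where $q\ne0$. It
satisfies $(*)$ in each of the following cases:

(i) $0<A\cdot c<Q\cdot c$, and the curves $q=0$ and $q_-=0$ have no common
component;

(ii) the base is $\bP^2$, $A=0$ and $Q\neq0$.}

\medskip\noindent{\em Proof.} Where $q\ne0$ we can eliminate the middle summand
of (\ref{R}). Then $R=\cO(-C)\oplus\cO(C-Q)$, and the whole complex
(\ref{monad}) is pulled back from the base. This proves the first claim. It
follows that a line subsheaf of $N$ has fiber degree at most zero. If the
degree is zero, it is trivial on the generic fiber, and since all fibers are
integral it is $\pi^*\cO(\xi)$ for some $\xi$. We must therefore show that
there is no nonzero map $\cO(\xi)\to\pi_*N$ with $\xi\cdot c\ge0$.

We have $\pi_*\cO(-d\sigma)=0$, and multiplication by $q$ is injective on the
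locally free sheaf $R^1\pi_*\cO(-d\sigma)$. So (\ref{R}) gives
$\pi_*R=\cO(-C)\oplus\cO(C-Q)$. Let ${\cal K}$ be the kernel of the second map
in (\ref{monad}). Then $\pi_*{\cal K}$ consists of the $(m_+,m_-,v_1,v_3)$ with
$q_+m_--q_-m_+=qv_3$.

The map $R^1\pi_*\cO(-C)\to R^1\pi_*{\cal K}$ is injective, because its
composite with the projection to $R^1\pi_*(\cO(A)\oplus\cO(-A))$ is
$(q_+,q_-)$. Hence $\pi_*N=\pi_*{\cal K}/\cO(-C)$, where $\cO(-C)$ is embedded
by $(q_+,q_-,1,0)$. Setting $v_1=0$ we find
\[
\pi_*N=\{(m_+,m_-)\in\cO(A)\oplus\cO(-A)\ :\ q\mbox{ divides }q_+m_--q_-m_+\}.
\]
A map from $\cO(\xi)$ is such a pair with $m_\pm\in H^0(\pm A-\xi)$. Suppose
$\xi\cdot c\ge0$.

In case (i), $m_-=0$ because its class has negative degree against the nef
class $c$. Then $q$ divides $m_+$, and $m_+/q$ also has negative degree. So
$m_+=0$.

In case (ii) the $m_\pm$ are constants. If they are not both zero, then $q_+$
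and $q_-$ are proportional on the curve $q=0$. They have positive degree, so
they have a common zero on it, contrary to assumption. \hfill$\square$

\subsection{Cancelling the Anomaly}

\noindent{\bf Theorem 1.} {\em Let $G$ be a nef divisor class on $\tilde B$
with $G\cdot E=1$, and write $G=D-E$ with $D$ a class on $B$. There are stable
rank two transports $N_1,N_2$ such that, on each of $X_+$, $X_-$ and $X_t$ with
$t\ne0$,}
\begin{equation}\label{main}
c_2(TX)-c_2(N_1)-c_2(N_2)=12\,\sigma(c-D)+(10c^2-12\,c\cdot D+2D^2+12)\,F .
\end{equation}

\noindent{\em Proof.} For $j=1,2$ we use the monad with
\[
d=2,\qquad A=G,\qquad Q=2jG,\qquad C=\tc+jG .
\]
On a del Pezzo surface every nef class is effective, and it is base point free
unless it is the anticanonical class in degree one. So we can choose any
$q_-\ne0$, then $q$ having no common component with $q_-$. Finally we choose
$q_+$ having no common component with $q_-$ and no zero on the finite set
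$\{q=q_-=0\}$.

Now $\Sigma$ is empty on $X_+$. It is also empty on $X_-$, because $w_2=x$ is
nowhere zero on $\ell'$. So the same monad defines vector bundles on both sides
of the flop. They satisfy $(*)$ by Lemma 2(i), since $G\cdot c=D\cdot c>0$.

Next we pass to $\cX$, with $A=D$, $Q=2jD$ and $C=c+jD$. Trivializing $\cO(E)$
by $e$, we regard $q,q_\pm$ as sections on $\tilde B\setminus E=B\setminus p$
and extend them over $p$. Then $q$ vanishes at $p$, since $2jG\cdot E>0$. The
class $D$ is nef, so there is a section $q'\in H^0(2jD)$ with $q'(p)\ne0$. We
replace $q$ by $q+tq'$.

The set $\{q_+=q_-=0\}\subset B$ is finite. At its points other than $p$ we
have $q\ne0$, and so $q+tq'\ne0$ after shrinking $\Delta$. At $p$ the equation
$q+tq'=0$ forces $t=0$, and the only point of $F_p$ with $x=0$ is the cusp.
Hence $\Sigma\subset\{o\}$. The monad defines a vector bundle on
$\cX\setminus o$, and its direct image on $\cX$ is reflexive. On
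$X_0\setminus o=X_-\setminus S$ the two monads agree, because $e$ is invertible
there. This gives stable transports $N_j$.

It remains to prove (\ref{main}). On $X_t$, formula (\ref{c2N}) gives
\[
c_2(N_1)+c_2(N_2)=12(\sigma+c)D-2D^2,
\]
and (\ref{main}) follows from (\ref{c2T}). On $X_+$ the same computation gives
the right side of (\ref{main}) with $\tc,G$ in place of $c,D$. But
\[
\tc-G=c-D,\qquad \tc^{\,2}=c^2-1,\qquad \tc\cdot G=c\cdot D-1,\qquad G^2=D^2-1 .
\]
So the first term is unchanged, and the coefficient of $F$ changes by
$-10+12-2=0$.

Finally, on both $X_+$ and $X_-$ we have $c_2(N_j)=4j(\sigma+\tc)G-G^2$. Here
$(\sigma+\tc)\cdot\ell=0$ and $G\cdot\ell=1$. By (\ref{flop}), the flop
increases each $c_2(N_j)\cdot L$ by $L\cdot\ell$, and it increases
$c_2(TX)\cdot L$ by $2L\cdot\ell$. The intersection numbers of the left side of
(\ref{main}) are therefore unchanged. So are those of the right side, because
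classes from $B$ have degree zero on $\ell$. Hence (\ref{main}) holds on $X_-$.
\hfill$\square$

\medskip
As a check, consider the surface $\{e=0\}$. Before the flop $c_2(TX)$ has
degree $12$ on it, and $N_1,N_2$ have instanton numbers $4$ and $8$. After the
flop these numbers are $10$, $3$ and $7$.

By Lemma 1 we may now add any spectators to $N_1\oplus N_2$. If the five-brane
class vanishes on $X_t$, it vanishes on $X_+$ and $X_-$ as well. The choice
$G=\tc$ is always available, and it reduces the right side of (\ref{main}) to
$12F$. Adding the spectator $\pi^*M_{12}$ proves the following.

\medskip\noindent{\bf Theorem 2.} {\em For every del Pezzo surface $\tilde B$
and every $(-1)$-curve on it, $N_1\oplus N_2\oplus\pi^*M_{12}$ is a sum of
stable transports with $W=0$ on $X_+$, $X_-$ and $X_t$.}

\section{Chiral Transitions between ${\bf F}_1$ and $\bP^2$}

We now take $\tilde B={\bf F}_1$ and $B=\bP^2$, with $h$ the class of a line
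and $c=3h$. To leave room for a visible bundle we choose $G=h-E$. The right
side of (\ref{main}) is then
\begin{equation}\label{room}
24\,\sigma h+68\,F .
\end{equation}
We first show that a wide range of spectators can be completed to this class,
and then construct spectators of prescribed index.

\subsection{Completing a Visible Bundle}

\noindent{\bf Theorem 3.} {\em Let $V$ be a spectator with
$c_2(V)=\alpha\,\sigma h+\omega F$, where $\alpha,\omega$ are integers with
\[
\alpha\le24,\qquad \alpha\notin\{19,22,23\},\qquad \omega\le3\alpha-6 .
\]
Then there are at most seven stable $SU(2)$ transports whose sum with $V$ has
$W=0$ on $X_+$, $X_-$ and $X_t$.}

\medskip\noindent{\em Proof.} Consider the monad (\ref{monad}) on $\cX$ with
$A=0$ and with general forms $q,q_\pm$, independent of $t$. These have no
common zero, and $q(p)\ne0$. By Lemma 2(ii) the result is a spectator. By
(\ref{c2N}), the choice $d=2$, $Q=2ih$, $C=(3+i)h$ with $i>0$ gives
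$c_2=4i(\sigma h+3F)$. The choice $d=3$, $Q=h$, $C=5h$ gives
$c_2=3(\sigma h+3F)$.

By hypothesis $24-\alpha=4i+3j$ with $i\ge0$ and $0\le j\le3$. Take one bundle
of the first kind if $i>0$, and $j$ bundles of the second kind. Subtracting
their classes and $c_2(V)$ from (\ref{room}) leaves $mF$, where
$m=3\alpha-\omega-4\ge2$. We cancel this with $\pi^*M_m$. Together with
$N_1,N_2$ we have used at most seven bundles. \hfill$\square$

\subsection{Prescribing the Number of Generations}

\noindent{\bf Theorem 4.} {\em Let $n=3,4$ or $5$, and let $\chi$ be an integer
with $|\chi|\le135$, $84$ or $109$ respectively. There is a spectator of rank
$n$ and index $\chi$ to which Theorem 3 applies. Hence there is a transition
with the four properties listed in the introduction.}

\medskip\noindent{\em Proof.} Put $r=n-1$ and fix an integer $\nu\ge0$. We use
the integers $a$ and $m_1,\dots,m_r$ in the following table. Its last three
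columns will be computed below.
\[
\begin{array}{c|c|c|ccc}
n&a&(m_1,\dots,m_r)&\alpha&\omega&\chi\\ \hline
3&5&(12,-7)&24&\nu-109&\nu-40\\
4&0&(8,-2,-6)&18&\nu-52&\nu-16\\
5&-2&(9,0,-4,-7)&20&\nu-75&\nu-20
\end{array}
\]
They satisfy $\sum m_j=a$, $m_1+a-3>0$, $m_2+a+3=1$, and $m_j+a+3j-3=0$ for
$3\le j\le r$.

Let $Z$ be a set of $\nu$ points on a line $\{u=0\}$ which misses $p$. Since
$H^2(\bP^2,\cO(m_1-m_2))=0$, the Serre construction gives a vector bundle
\[
0\to\cO(m_1)\stackrel{\iota}{\to}U_2\to I_Z(m_2)\to0 .
\]
Put $U=U_2\oplus\cO(m_3)\oplus\dots\oplus\cO(m_r)$. We define $\cV$ on $\cX$ as
an extension
\begin{equation}\label{ext}
0\to\pi^*U\otimes\cO(-\sigma)\to\cV\to\cO(r\sigma-ah)\to0 .
\end{equation}
It is a vector bundle with trivial determinant. Expanding the Chern character,
with $\sigma^2=-3\sigma h$ and $\sigma h^2=1$, gives
\[
\alpha=na+\tfrac32nr,\qquad \omega=c_2(U)-a^2,
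\]
\[
\chi=c_2(U)+\tfrac12(r-1)a^2+\tfrac32(r^2-1)a+\tfrac32(r^3-r).
\]
Since $c_2(U)=\nu+\sum_{i<j}m_im_j$, this gives the table.

We next choose the extension class. The sheaf $\pi_*\cO(n\sigma)$ is the sum of
the $\cO(-3j)$ for $j=0,2,3,\dots,n$. In the chart $z=1$ the summands are
generated by $w_0=1$, $w_2=x$, $w_3=y$, $w_4=x^2$, $w_5=xy$. By the Leray
sequence and relative duality, any homomorphism
\[
\theta:\pi_*\cO(n\sigma)\to U(a-3)
\]
defines an extension (\ref{ext}). We set
\[
\theta(w_0)=\phi\,\iota,\qquad \theta(w_n)=\psi\,\iota,
\]
where $\phi,\psi$ are general forms of degrees $m_1+a-3$ and $m_1+a-3+3n$. We
let $\theta(w_2)$ be a lift to $U_2(a+3)$ of $u\in H^0(I_Z(1))$. For
$3\le j\le r$ we let $\theta(w_j)$ be the inclusion of the summand $\cO(m_j)$.
Where $u\psi\ne0$, the map $\theta$ is injective on the span of
$w_2,\dots,w_n$, and its kernel is spanned by $\phi w_n-\psi w_0$.

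To check $(*)$, restrict $V=V_0$ to the geometric generic fiber. For a point
$P$ of that fiber, (\ref{ext}) gives
\[
H^0(V(\sigma-P))=\ker\big(H^0(\cO(n\sigma-P))\to H^1(\cO(-P))\otimes U\big).
\]
By Serre duality this map is the restriction of $\theta$. So the group is
nonzero exactly when the section $\phi w_n-\psi w_0$ of $\cO(n\sigma)$ vanishes
at $P$. In particular it is zero for general $P$. Hence $V$ is semistable on
the fiber, since a subbundle of positive degree would have sections for every
$P$.

The linear system on $X_0$ spanned by $\phi w_n$ and all the $\psi w_0$ has no
fixed component, and its image has dimension at least two. By Bertini's theorem
the surface $\phi w_n=\psi w_0$ is integral. It therefore meets the geometric
generic fiber in $n$ distinct points $P_i$, which the Galois group permutes
transitively. The $\cO(P_i-\sigma)$ are distinct line bundles of degree zero
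which map to the semistable bundle $V$, so $V$ is their direct sum. A subsheaf
of degree zero is a partial sum, and no proper nonzero partial sum is Galois
invariant. Thus every nonzero subsheaf of $V_0$ of smaller rank has negative
fiber degree.

Now pull $V$ back to $\ell'\cong\bP^1$. It has degree zero, so it is trivial if
$H^0(V(-1))=0$. This group is the kernel of
\[
H^0(\ell',\cO(n-2))\to H^1(\ell',\cO(-2))\otimes U_p .
\]
The source is the space of differentials on $\ell'$ with a pole of order at
most $n$ at $\sigma$. By Serre duality the map is the restriction of $\theta_p$
to this subspace of $H^0(F_p,\omega_{F_p}(n\sigma))$. Parametrize $F_p$ by
$x=\tau^{-2}$, $y=\tau^{-3}$. Then $\omega_{F_p}$ is generated by $d\tau$, and
$w_j\,d\tau=\tau^{-j}d\tau$ is regular at $\tau=\infty$ exactly when $j\ge2$.
So the subspace is spanned by $w_2,\dots,w_n$, and $\theta_p$ is injective on
it because $u(p)\psi(p)\ne0$. Hence $\cV$ is a spectator.

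The condition $\omega\le3\alpha-6$ reads $\chi\le135$, $84$, $109$ in the three
rows. As $\nu$ varies we obtain every nonnegative index up to these bounds. The
dual bundles are spectators with the same $c_2$ and the opposite index.
\hfill$\square$

\medskip
Three generations occur at $\nu=43$, $19$ and $23$ for $E_6$, $Spin(10)$ and
$SU(5)$. In the $E_6$ case the hidden bundle is
$N_1\oplus N_2\oplus\pi^*M_{134}$. On $X_t$ the classes add up as
\[
(24\sigma h-66F)+(12\sigma h+34F)+134F=36\sigma h+102F=c_2(TX_t).
\]

\section{Conclusions}

The transition between the elliptic three-folds over ${\bf F}_1$ and $\bP^2$
does not require five-branes. They are forced for the spectral cover bundles of
\cite{sharpe}, but two rank two monads in the hidden $E_8$ can account for the
whole change in the anomaly. A chiral visible bundle then crosses the
transition as a spectator, and all summands remain stable.

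Andreas and Garcia-Fernandez \cite[Theorem 2.1]{agf} show that a polystable
bundle with $c_1=0$ and $c_2=c_2(TX)$, on a three-fold of holonomy $SU(3)$,
gives solutions of the Strominger system at large radius. This applies at each
smooth point of our path. We have not shown that those solutions, or the
Hermitian Yang-Mills connections, converge at the singular points. Whether a
superpotential obstructs the transition also remains open, as does the
existence of chiral examples over the other del Pezzo bases.

\appendix

\section{Stability Along the Path}\label{appA}

We prove that a transport satisfying $(*)$ is stable. The estimate is that of
\cite[section 7]{fmw2}, made uniform in $s$.

Work on $X_+$ when $1\le s\le2$ and on $X_-$ when $0\le s\le1$. Choose a
divisor $L_0$ such that every exterior power of the bundle embeds in a sum of
copies of $\cO(L_0)$. If a nonzero subsheaf has determinant $\cO(L)$, then
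$L_0-L$ is effective. The classes $c$ and $K_s$ are nef. So $L\cdot c\cdot K_s$
and $L\cdot K_s^2$ are bounded above by a constant $b$, which depends neither
on the subsheaf nor on $s$. Now
\[
L\cdot J_s^2=(k-2)^2\,L\cdot c^2+2(k-2)\,L\cdot c\cdot K_s+L\cdot K_s^2 .
\]
The first two intersection numbers are the same on $X_+$ and $X_-$, because
$c\cdot\ell=0$.

If the fiber degree is negative, then $L\cdot c^2\le-1$, and so
\[
L\cdot J_s^2\le-(k-2)^2+2(k-2)b+b .
\]
Otherwise $(*)$ says that $L$ equals $\xi$ up to a multiple of $E$. Then
$L\cdot c^2=0$ and $L\cdot c\cdot K_s=\xi\cdot c\le-1$, and so
\[
L\cdot J_s^2\le-2(k-2)+b .
\]
Both bounds are negative for large $k$.

At $s=0$ the class $J_0$ is pulled back from an ample class on $X_0$, so the
torsion-free sheaf $V_0$ is $J_0$-stable. Stability for nearby $t$ follows by
the usual openness argument \cite[Lemma 1.7.9, proof of Proposition 2.3.1]{hl}.
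The torsion-free destabilizing quotients of the $V_t$ lie in finitely many
relative Quot schemes. These are proper over $\Delta$ and have no point over
$0$, so they have no point over a neighborhood of $0$.

\section{Stable Bundles on the Base}\label{appB}

We recall a standard construction of the bundles $M_m$, for $m\ge2$. Let $Z$ be
a set of $c^2+m$ general points of the del Pezzo surface $B$. Since
$h^0(c)=c^2+1$, no member of $|K_B+2c|=|c|$ passes through all but one of them.
By the Cayley-Bacharach criterion \cite[Theorem 5.1.1]{hl} there is a locally
free extension
\[
0\to\cO(-c)\to M_m\to I_Z(c)\to0,
\]
and it has $c_1=0$ and $c_2=m$.

A line subsheaf $\cO(\xi)$ with $\xi\cdot c\ge0$ cannot map into $\cO(-c)$. It
would therefore give a curve $\Gamma$ through $Z$ with $\Gamma\cdot c\le c^2$.
There are finitely many effective classes of such degree. The moving part
$\Gamma'$ of any of them is nef, with $\Gamma'\cdot c\le c^2$, and
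$\Gamma'^2\le c^2$ by the Hodge index theorem. Kodaira vanishing gives
\[
h^0(\Gamma)=1+\tfrac12(\Gamma'^2+\Gamma'\cdot c)\le c^2+1 .
\]
So no such curve passes through the general set $Z$, and $M_m$ is $c$-stable.

\end{document}
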